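# A Riemann–Roch Theorem for the Berezinian of Cohomology in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Grothendieck–Riemann–Roch theorem for smooth proper families of supermanifolds of any dimension $n|m$ which retains the dependence on odd moduli. For projective families it expresses a fixed power of the Berezinian of cohomology, as a line bundle on the base superscheme or superstack, in terms of Chern classes. The formula is that of an ordinary family of dimension $n-m$. We find that the super Mumford isomorphism holds for every projective family of dimension $n|n$, and that all Berezinians of cohomology are trivial when $m\ge n+2$. Over a quasi-projective base we obtain the theorem in all degrees, in a graded ring whose degree one part is the full rational Picard group.

## 1 Introduction

Mumford obtained the isomorphism $\lambda_2\cong\lambda_1^{13}$, which underlies the bosonic string measure, from the Grothendieck–Riemann–Roch theorem [Mu]. Deligne then proposed to read that theorem as an isomorphism of line bundles for families of any dimension [De]. This program has been developed by Elkik [El], Ducrot [Du], Rössler [Rö], and Eriksson and Freixas i Montplet [EF].

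In supergeometry the determinant of cohomology is replaced by the Berezinian of cohomology $B(\mathcal F)$. For a family of dimension $1|1$ with relative Berezinian $\omega$, put $\lambda_{j/2}=B(\omega^j)$. Voronov [Vo] proved the super Mumford isomorphism
$$\lambda_{3/2}\cong\lambda_{1/2}^{5}.$$
It has since been extended to punctured and stable supercurves [Di], [FKP].

This isomorphism does not follow from the super Riemann–Roch theorem of Voronov, Manin and Penkov [VMP], or from its recent treatments [BH], [Da]. Their characteristic classes live on the reduced space, and a line bundle is not determined by its reduction. For example, the supermanifold $(\mathbb P^1,\bigwedge\mathcal O(-1)^{\oplus2})$ has Picard group $\mathbb Z\oplus\mathbb C$, and reduction kills the second summand. The problem is therefore to find a Riemann–Roch theorem which computes $B(\mathcal F)$ on the base itself. To our knowledge, such a result has been available only in dimension $1|1$ and for purely even families.

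In this paper we solve this problem for smooth families. Our starting point is the argument of Voronov and Deligne, as developed in Diroff's thesis [Di]. There one compares Berezinians of cohomology by restricting to a divisor of dimension $0|1$, along which the even and odd contributions to the norm cancel. We cut a family of dimension $n|m$ by odd sections as well as even ones, until the same cancellation applies. This shows that $B$ is a polynomial operation of degree at most $d+1$, where
$$d=n-m .$$
Its leading term is an intersection pairing $\langle\ \rangle$ with values in $\operatorname{Pic}(S)$. We then prove
$$N_d\,B(\mathcal F)=\big\langle N_d\,[\operatorname{ch}(\mathcal F)\operatorname{Td}]_{d+1}\big\rangle\quad\text{in }\operatorname{Pic}(S),$$
with an explicit integer $N_d$ depending only on $d$. The base $S$ may be singular, nonreduced or a superstack, so the formula applies to universal families. Over a quasi-projective base we also prove
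$$\operatorname{ch}(Rf_*x)=f_*(\operatorname{ch}(x)\operatorname{Td})$$
in a ring $A^\bullet(S)$ with $A^1(S)=\operatorname{Pic}(S)_{\mathbb Q}$. For this last formula only the reduced family need be projective, so super Grassmannians are included.

Several classical ideas enter. Pairings are defined by finite differences as in [Du], and vector bundles are handled through Segre classes as in [El]. The use of the involution of $X\times_SX$ is due to Nori [No], and its analysis through a flat double cover is due to Rössler [Rö]. The role of $n-m$ on the reduced space is familiar from virtual fundamental classes; compare [Da]. We do not normalize our isomorphisms, and we do not claim that $N_d$ is optimal.

The main results are Theorems 3.5, 4.2 and 5.1 and Corollary 3.6. Section 2 sets up Chern classes, Section 3 carries out the restriction to divisors, and Sections 4 and 5 prove the two Riemann–Roch formulas. Three technical lemmas are collected in the Appendix.

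## 2 Preliminaries

### 2.1 Basic Notions

Superschemes are separated and of finite type over $\mathbb C$. Before Section 5 the base $S$ may also be an algebraic superstack of finite type. In that case families are representable, and local arguments take place on a smooth cover. We use Serre's theorems, base change and relative duality in the form given in [BHP].

A *line bundle* has rank $1|0$. We treat connected components separately, so a vector bundle $V$ has a constant rank $r|s$, and we put $\operatorname{rk}V=r-s$. We write $\det V$ for $\operatorname{Ber}V$ with its parity removed. The Picard group of the base is written additively.

Let $K(X)$ and $K^p(X)$ be the Grothendieck rings of vector bundles and of perfect complexes, each modulo $[\Pi V]=-[V]$. There is a natural map $K(X)\to K^p(X)$, which is an isomorphism if $X$ has an ample line bundle.

A proper morphism $g:Z\to S$ is *projective* if $Z$ has a line bundle $A$ which is ample on the reduced fibres. If $\mathcal F$ is coherent and flat over $S$, then $Rg_*\mathcal F$ is perfect and we put
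$$B_Z(\mathcal F)=\det Rg_*\mathcal F\in\operatorname{Pic}(S).$$
This is additive in short exact sequences, commutes with base change, and satisfies $B(\Pi\mathcal F)=-B(\mathcal F)$.

Suppose $g$ is flat and projective. We call $L$ *very ample* if its higher direct images vanish and its sections separate points and tangent vectors, even and odd, on every fibre. Then $g_*L$ is a vector bundle compatible with base change. For any $L$, the bundle $L\otimes A^k$ is very ample when $k\gg0$. For a vector bundle $\mathcal F$, iterating the embedding $\mathcal F\to\mathcal F\otimes A^k\otimes g^*(g_*A^k)^\vee$ represents $Rg_*\mathcal F$ by a bounded complex of vector bundles.

Throughout, $f:X\to S$ is smooth and proper of relative dimension $n|m$. We set $\Omega=\Omega^1_{X/S}$, so that $\operatorname{rk}\Omega=d$.

### 2.2 Projective Bundles and Segre Classes

For a vector bundle $V$ with $e=\operatorname{rk}V$, define $h_k(V)\in K(X)$ by
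$$(1-w)^e\sum_{j\ge0}[\operatorname{Sym}^jV]\,w^j=\sum_{k\ge0}h_k(V)\,u^k,\qquad u=\frac w{1-w}.$$
This series is multiplicative in $V$ and is unchanged when a trivial summand is added. We have $h_0=1$ and $h_1(V)=V-e$.

Suppose $V$ has rank $r|s$ with $e\ge1$. Let $p:\mathbb P(V)=\operatorname{Proj}\operatorname{Sym}V\to X$ and $H=\mathcal O(1)$. On a fibre $\mathbb P^{r-1|s}$, the sheaf $H^j$ is a sum of ordinary sheaves $\mathcal O(j-a)$ with $0\le a\le s$. Hence
$$Rp_*H^j=\operatorname{Sym}^jV\quad(j\ge0),\qquad Rp_*H^j=0\quad(-e<j<0).\tag{2.1}$$
The Euler sequence gives $\omega_{\mathbb P(V)/X}=\operatorname{Ber}V\otimes H^{-e}$. Duality then gives, in $K^p(X)$,
$$Rp_*H^{-e}=(-1)^{e-1}(\det V)^{-1}.\tag{2.2}$$

By (2.1), $w^{e-1}\sum_j[\operatorname{Sym}^jV]w^j=Rp_*\big(H^{1-e}/(1-wH)\big)$. Substituting $1-wH=(1-w)(1-u(H-1))$, we find
$$Rp_*\big(H^{1-e}(H-1)^i\big)=h_{i-e+1}(V)\qquad(i\ge0),\tag{2.3}$$
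where $h_k=0$ for $k<0$.

### 2.3 Chern Classes

Exterior powers make the Grothendieck ring of direct sums in an idempotent complete $\mathbb Q$-linear tensor category a special $\lambda$-ring [He]. This structure descends to $K(X)$. Indeed, exterior powers of an extension have their usual filtration, and $\bigwedge^k\Pi V=\Pi^k\operatorname{Sym}^kV$. In particular $\psi^2V=\operatorname{Sym}^2V-\bigwedge^2V$ defines a ring endomorphism of $K(X)$.

Given bundles $V_1,\dots,V_l$, let $R$ be the free $\lambda$-ring on generators $a_1,\dots,a_l$. Map it to $K(X)$ by $a_i\mapsto V_i-\operatorname{rk}V_i$. The ring $R$ is polynomial on the classes $c_k(a_i)=\gamma^k(a_i)$, or equally on the classes $h_k(a_i)$. Give these weight $k$, and let $R_{\ge k}$ be the span of the monomials of weight at least $k$.

Let $\operatorname{Fil}^kK(X)$ be the sum of the images of $R_{\ge k}$ over all choices of bundles. This is Grothendieck's $\gamma$-filtration, and $c_k(V)$ denotes the resulting Chern class in $\operatorname{gr}^kK(X)$.

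One computes in $R$ by writing a generator as a formal sum $\sum(x_\nu-1)$ of line elements [SGA6, Exp. V]. Then $c_k$ and $h_k$ are the elementary and complete symmetric functions of the $x_\nu-1$, and $\psi^2x_\nu=x_\nu^2$. The substitution $x_\nu=e^{y_\nu}$ defines a ring isomorphism
$$\operatorname{ch}:(R/R_{\ge N})_{\mathbb Q}\longrightarrow\bigoplus_{k<N}\operatorname{gr}^kR_{\mathbb Q}.$$
It induces the identity on graded pieces and turns $\psi^2$ into multiplication by $2^k$ in degree $k$. These are universal identities, and they require no splitting principle on $X$.

Let $y_\nu$ be the formal roots of $\Omega-d$, and put $\operatorname{Td}=\prod y_\nu/(e^{y_\nu}-1)$. This is the Todd class of the relative tangent bundle, written in the Chern classes of $\Omega$. We have
$$\operatorname{ch}\Big(\sum_k(-\tfrac12)^kh_k(\Omega)\Big)=\prod_\nu\frac2{1+e^{y_\nu}}=\frac{\psi^2\operatorname{Td}}{\operatorname{Td}}.\tag{2.4}$$

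## 3 Restriction to Divisors

### 3.1 Two Short Exact Sequences

The divisors we use will not be smooth, so we enlarge the class of families.

**Definition 3.1.** A projective morphism $g:Z\to S$ is *admissible of dimension $n|m$* if:

1. Its fibres have pure even dimension $n$.
2. Locally, $Z$ is cut out by $c$ even functions in a smooth $S$-superscheme $W$ of relative dimension $(n+c)|m$.

The $c$ equations form a regular sequence on each reduced fibre of $W$. Filtering by powers of the odd ideal shows that they do so on each fibre. They are therefore regular on $W$, and $Z$ is flat over $S$.

Even functions have no linear term in the odd coordinates of a fibre. Thus the odd cotangent space at a closed point of a fibre of $Z$ has dimension $m$.

**Lemma 3.2.** *Let $Z$ be admissible of dimension $n|m$, and let $L$ be a line bundle on $Z$.*

1. *Suppose $n\ge1$ and $t$ is an even section of $L$ which vanishes on no irreducible component of any reduced fibre. Then $D=\{t=0\}$ is admissible of dimension $(n-1)|m$, and there is an exact sequence*
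$$0\to L^{-1}\xrightarrow{\,t\,}\mathcal O_Z\to\mathcal O_D\to0.\tag{3.1}$$
2. *Suppose $\xi$ is an odd section of $L$ whose differential is nonzero at every closed point of every fibre. Then $Z'=\{\xi=0\}$ is admissible of dimension $n|(m-1)$, and there is an exact sequence*
$$0\to\Pi L^{-1}|_{Z'}\xrightarrow{\,\xi\,}\mathcal O_Z\to\mathcal O_{Z'}\to0.\tag{3.2}$$

*Proof.* Work locally, trivialize $L$, and lift the section to $W$. In the first case we have added one equation and lowered the fibre dimension by one. The enlarged sequence is again regular.

In the second case $\xi$ is one of a system of étale relative coordinates on $W$. So $W'=\{\xi=0\}$ is smooth, and
$$0\to\Pi\mathcal O_{W'}\xrightarrow{\,\xi\,}\mathcal O_W\to\mathcal O_{W'}\to0$$
is exact. The $c$ equations are also regular on $W'$. The sequence therefore remains exact modulo these equations. ∎

### 3.2 Finite Families

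Suppose $n=0$, so that $g$ is finite and flat. An even unit $v$ of $g_*\mathcal O_Z$ has a norm $\operatorname{Nm}(v)$, the Berezinian of multiplication by $v$. This gives a homomorphism $\operatorname{Nm}:\operatorname{Pic}(Z)\to\operatorname{Pic}(S)$. The next lemma extends the norm computation of [Di, Appendix A.2] to singular families with any number of odd directions.

**Lemma 3.3.** *Let $Z$ be admissible of dimension $0|m$. For $x\in K(Z)$ and a line bundle $L$,*
$$B(xL)-B(x)=\operatorname{rk}(x)\operatorname{Nm}(L).$$
*If $m\ge1$, then $\operatorname{Nm}$ is trivial.*

*Proof.* Take $x=\mathcal F$, a vector bundle. Both $\mathcal F$ and $L$ are free over the preimages of the members of a cover of $S$. Then $g_*(\mathcal F\otimes L)$ is obtained by regluing $g_*\mathcal F$ with the transition functions $v_{ij}$ of $L$. The Berezinian of $v_{ij}$ on $g_*\mathcal F$ is $\operatorname{Nm}(v_{ij})^{\operatorname{rk}\mathcal F}$. This proves the formula.

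Let $m\ge1$. Locally on $S$, choose an odd function $\xi$ with nonzero differential at the finitely many points of a given fibre, and shrink $S$. Sequence (3.2) exhibits $g_*\mathcal O_Z$ as an extension of $g_*\mathcal O_{Z'}$ by $\Pi g_*\mathcal O_{Z'}$, compatibly with multiplication by $v$. The two Berezinians are inverse to each other, so $\operatorname{Nm}(v)=1$. ∎

### 3.3 The Degree of $B$

The sections required in Lemma 3.2 need not exist over $S$. As in [Di, Appendix A.2], we pass to the space of all sections. By Lemma A.1, we may then discard any locus of codimension at least two in its fibres over $S$.

**Proposition 3.4.** *Let $Z$ be admissible of dimension $n|m$, and let $k\ge\max(0,n-m+2)$. For $x\in K(Z)$ and line bundles $L_1,\dots,L_k$,*
$$B_Z\Big(x\prod_{i=1}^k(1-L_i^{-1})\Big)=0.$$

*Proof.* We use induction on $n+m$, over all bases at once. There are three cases.

*Case 1: $k\ge1$ and $n=0$.* If $m\ge1$, the norm is trivial and Lemma 3.3 applies. If $m=0$, then $k\ge2$. The class $x\prod_{i\ge2}(1-L_i^{-1})$ then has rank zero, and Lemma 3.3 applies again.

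*Case 2: $k\ge1$ and $n\ge1$.* Write $L_1=M_1M_2^{-1}$ with $M_1,M_2$ very ample. Since
$$1-L_1^{-1}=M_2\big((1-M_1^{-1})-(1-M_2^{-1})\big),$$
we may assume that $L_1$ is very ample.

Let $\mathbb V\to S$ be the total space of $g_*L_1$, and let $t$ be the tautological section on $Z\times_S\mathbb V$. The locus $\Sigma\subset\mathbb V$ where $t$ vanishes on a component of the reduced fibre is closed, by semicontinuity of fibre dimension. Vanishing on a component forces vanishing at two distinct points of it. Hence $\Sigma$ has codimension at least two in each fibre of $\mathbb V$.

By Lemma A.1 we may replace $S$ by $\mathbb V\setminus\Sigma$. Then (3.1) gives
$$B_Z\Big(x\prod_{i\ge1}(1-L_i^{-1})\Big)=B_D\Big(x\prod_{i\ge2}(1-L_i^{-1})\Big).$$
The right side vanishes by induction, since $k-1\ge(n-1)-m+2$.

*Case 3: $k=0$.* Here $m\ge n+2$. Choose a very ample $L$. Let $\mathbb V$ be the total space of $\Pi g_*L$, and let $\xi$ be the tautological odd section.

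The closed points of a fibre $\mathbb V_s$ are the odd sections of $L$ on $Z_s$. At a given point of $Z_s$, the vanishing of $d\xi$ imposes $m$ independent linear conditions. As the point varies, the bad sections sweep out a closed locus of codimension at least $m-n\ge2$.

We remove this locus and change base as before. Then (3.2) gives
$$B_Z(x)=B_{Z'}\big(x(1-L^{-1})\big).$$
This vanishes by induction, since $1\ge n-(m-1)+2$. ∎

We now pass to vector bundles. The group $\operatorname{Fil}^{d+2}K(X)$ is spanned by classes
$$z=x\prod_i h_{k_i}(V_i),\qquad\sum k_i\ge d+2.$$
After adding trivial summands, we may assume $e_i=\operatorname{rk}V_i\ge1$.

Let $P$ be the fibre product of the $\mathbb P(V_i)$ over $X$. If $f$ is projective, then $P$ is smooth and projective over $S$. Its even dimension exceeds its odd dimension by $d+\sum(e_i-1)$. By (2.3),
$$B_X(z)=B_P\Big(x\prod_iH_i^{1-e_i}(H_i-1)^{k_i+e_i-1}\Big).$$
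There are at least $d+2+\sum(e_i-1)$ factors $H_i-1$, so Proposition 3.4 applies. We have proved the following.

**Theorem 3.5.** *Suppose $f:X\to S$ is smooth and projective of relative dimension $n|m$, and let $d=n-m$. Then $B:K(X)\to\operatorname{Pic}(S)$ vanishes on $\operatorname{Fil}^{d+2}K(X)$. For $d\ge-1$ it therefore induces a homomorphism*
$$\langle\ \rangle:\operatorname{gr}^{d+1}K(X)\to\operatorname{Pic}(S).$$

In particular $\langle c_1(L_0)\cdots c_1(L_d)\rangle=B(\prod(L_i-1))$ is symmetric and additive in each line bundle. For $m=0$ it is the Deligne pairing [Du].

For $d\ge0$ the bound is sharp. On $\mathbb P^{n|m}\times S$, formula (2.3) gives $B\big((f^*M-1)H^{-d}(H-1)^d\big)=M$ for every $M\in\operatorname{Pic}(S)$.

### 3.4 The Super Mumford Isomorphism in Dimension $n|n$

**Corollary 3.6.** *Let $f$ be smooth and projective, and let $\mathcal F$ be a vector bundle on $X$.*

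1. *If $m\ge n+2$, then $B(\mathcal F)=0$.*
2. *If $m=n+1$, then $B(\mathcal F)=\operatorname{rk}(\mathcal F)B(\mathcal O)$.*
3. *If $m=n$, then $B(\mathcal F)=B(\det\mathcal F)+(\operatorname{rk}\mathcal F-1)B(\mathcal O)$. Moreover, with $\omega=\operatorname{Ber}\Omega$ and $\lambda_{j/2}=B(\omega^j)$,*
$$\lambda_{j/2}\cong\lambda_{1/2}^{\,(-1)^{n(j-1)}(2j-1)}.$$
*In particular $\lambda_{3/2}\cong\lambda_{1/2}^5$ for every $n$.*

*Proof.* The first two statements are the cases $d\le-2$ and $d=-1$ of Theorem 3.5.

Let $d=0$. Then $L\mapsto B(L)-B(\mathcal O)$ is additive. We may assume $e=\operatorname{rk}\mathcal F\ge1$. Proposition 3.4 on $\mathbb P(\mathcal F)$ shows that $B$ kills $H^{-e}(H-1)^{e+1}$. By (2.1) and (2.2), the direct image of this class on $X$ is
$$(\det\mathcal F)^{-1}-(e+1)+\mathcal F .$$
Together with additivity, this gives the formula for $B(\mathcal F)$.

Put $\ell=\det\Omega=\Pi^n\omega$. Duality gives $B(\omega)=(-1)^{n+1}B(\mathcal O)$, that is, $B(\ell)=-B(\mathcal O)$. Hence $B(\ell^j)=(1-2j)B(\mathcal O)$. Restoring the parity gives the result. ∎

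## 4 The Riemann–Roch Formula in the Picard Group

In Sections 4.1 and 4.2 we assume $d\ge1$. We also assume one of the following:

1. The morphism $f$ is projective.
2. The base $S$ is a superscheme with an ample line bundle, and $f_{\rm red}$ is projective.

In either case, the direct image of a vector bundle is represented by a bounded complex of vector bundles.

### 4.1 Blowing Up the Diagonal

Let $I$ be the ideal of the diagonal in $Y=X\times_SX$, and let
$$b:\widetilde Y=\operatorname{Proj}\bigoplus_k I^k\to Y.$$
The exceptional divisor is $p:E=\mathbb P(\Omega)\to X$, and $\mathcal O(-E)|_E=H$.

Near the diagonal, $b$ is a flat pullback of the blow-up of $\mathbb A^{n|m}$ at the origin. That blow-up is the total space of $H^{-1}$ over $\mathbb P^{n-1|m}$. On it, the cohomology of $\mathcal O(jE)$ is $\bigoplus_{i\ge-j}R\Gamma(H^i)$. Thus (2.1) shows that the natural map is an isomorphism
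$$\mathcal O_Y\xrightarrow{\ \sim\ }Rb_*\mathcal O\big((d-1)E\big).\tag{4.1}$$

The exchange of factors lifts to an involution $\sigma$ of $\widetilde Y$, which acts freely off $E$. Locally on $S$, its orbits lie in affine open sets. So there is a quotient $q:\widetilde Y\to Q$, with structure map $\pi:Q\to S$.

To describe $Q$ near $E$, take étale relative coordinates $z_i$ on $X$, even and odd, and put $z_i^\pm=z_i\otimes1\pm1\otimes z_i$. On the chart where the even function $z_1^-$ defines $E$, coordinates on $\widetilde Y$ are
$$z_i^+,\qquad z_1^-,\qquad z_i^-/z_1^-\quad(i\ne1).$$
The involution changes the sign of $z_1^-$ and fixes the others. Replacing $z_1^-$ by its square gives coordinates on $Q$. We conclude:

- $Q$ is smooth and proper of relative dimension $2n|2m$, and $q$ is flat of degree two.
- $q_*\mathcal O=\mathcal O_Q\oplus J$, where the anti-invariant part $J$ is a line bundle, and multiplication identifies $q^*J$ with $\mathcal O(-E)$.
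- $\iota=q|_E$ embeds $E$ in $Q$ as a Cartier divisor, and $\iota^*J=H$.

If $f$ is projective, then so is $\pi$. Indeed, the norm along $q$ of a relatively ample line bundle on $\widetilde Y$ is relatively ample.

### 4.2 The Third Short Exact Sequence

For a $\sigma$-equivariant vector bundle $M$ on $\widetilde Y$, put
$$\tau(M)=[(q_*M)^+]-[(q_*M)^-]\in K(Q),$$
where the superscripts denote the eigenspaces of $\sigma$. Since $J$ is anti-invariant, $\tau(M(-E))=-J\,\tau(M)$. The equivariant sequence
$$0\to M(-E)\to M\to M|_E\to0$$
therefore gives, in $K^p(Q)$,
$$(1+J)\,\tau(M)=\iota_*\big([(M|_E)^+]-[(M|_E)^-]\big).$$

Let $\mathcal F$ be a vector bundle on $X$, and take $M=b^*(\mathcal F\boxtimes\mathcal F)\otimes\mathcal O((d-1)E)$. On $E$ the involution exchanges the factors of $\mathcal F\otimes\mathcal F$ and acts by $-1$ on $H$. Hence
$$(1+J)\,\tau(M)=(-1)^{d-1}\iota_*\big(H^{1-d}\,p^*\psi^2\mathcal F\big).\tag{4.2}$$

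Next represent $Rf_*\mathcal F$ by a bounded complex of vector bundles $V^\bullet$. By (4.1) and the Künneth formula, $R\pi_*q_*M\cong V^\bullet\otimes V^\bullet$, compatibly with the involutions. For $i\ne j$, the summand $(V^i\otimes V^j)\oplus(V^j\otimes V^i)$ has isomorphic eigenspaces. The summand $V^i\otimes V^i$ contributes $(-1)^i\psi^2V^i$. Thus
$$R\pi_*\tau(M)=\psi^2[V^\bullet]=\psi^2(Rf_*\mathcal F).\tag{4.3}$$

Now multiply (4.2) by $\sum_{i=0}^{N-1}2^{N-1-i}(1-J)^i$. The product of this sum with $1+J$ is $2^N-(1-J)^N$. Push forward to $S$, using (4.3) on the left and (2.3) on the right. We obtain the following.

**Proposition 4.1.** *For $N\ge d$, put $\Theta_N=\sum_{k=0}^{N-d}(-1)^k2^{N-d-k}h_k(\Omega)$. Then, in $K^p(S)$,*
$$2^N\psi^2(Rf_*\mathcal F)=Rf_*(\Theta_N\,\psi^2\mathcal F)+R\pi_*\big((1-J)^N\tau(M)\big).$$

### 4.3 An Expression for $B(\mathcal F)$

Assume that $f$ is projective and $d\ge1$. Take $N=2d+2$ and write $\Theta=\Theta_N$. Proposition 3.4, applied to $Q$, shows that the last term in Proposition 4.1 has trivial Berezinian. By Lemma A.2 and additivity,
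$$2^{2d+3}B(x)=B(\Theta\,\psi^2x)\qquad\text{for all }x\in K(X).\tag{4.4}$$

Let $R$ be the ring of Section 2.3 for the pair $\mathcal F,\Omega$. By Theorem 3.5, $B$ factors through $R/R_{\ge d+2}$. On this quotient consider the operators
$$\Phi(x)=\Theta\,\psi^2x,\qquad\Xi=\prod_{k=0}^d\big(\Phi-2^{d+2+k}\big).$$
Equation (4.4) gives $B(\Xi x)=N_dB(x)$, where
$$N_d=2^{(d+1)(d+2)}\prod_{k=0}^d\big(2^{d+1}-2^k\big).\tag{4.5}$$

On the other hand, (2.4) gives
$$\operatorname{ch}(\Phi x)\operatorname{Td}=2^{d+2}\,\psi^2\big(\operatorname{ch}(x)\operatorname{Td}\big).$$
So $\Phi$ multiplies the degree $k$ part of $\operatorname{ch}(x)\operatorname{Td}$ by $2^{d+2+k}$. The operator $\Xi$ kills the parts of degree at most $d$ and multiplies the part of degree $d+1$ by $N_d$. Since $\operatorname{Td}$ has constant term $1$,
$$\operatorname{ch}(\Xi x)=N_d\,[\operatorname{ch}(x)\operatorname{Td}]_{d+1}.$$
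The graded pieces of $R$ are torsion free. Hence $\Xi x$ lies in $R_{\ge d+1}$, and its class in $\operatorname{gr}^{d+1}R$ is this polynomial. Applying $B$ with $x=\mathcal F$ gives the formula for $d\ge1$.

The cases $d=-1,0$ follow from Corollary 3.6. The first is part 2 of the corollary. For $d=0$, part 3 gives
$$\langle c_1(\Omega)\rangle=B(\ell)-B(\mathcal O)=-2B(\mathcal O).$$
Since $\langle c_1(\mathcal F)\rangle=B(\mathcal F)-\operatorname{rk}(\mathcal F)B(\mathcal O)$, we get
$$2B(\mathcal F)=\langle2c_1(\mathcal F)-\operatorname{rk}(\mathcal F)c_1(\Omega)\rangle .$$
We have now proved the following theorem.

**Theorem 4.2.** *Suppose $f:X\to S$ is a family over a superscheme or algebraic superstack of finite type over $\mathbb C$ such that:*

1. *$f$ is smooth and projective of relative dimension $n|m$.*
2. *$d=n-m\ge-1$.*

*Put $N_{-1}=1$ and $N_0=2$, and define $N_d$ by (4.5) for $d\ge1$. Then for every vector bundle $\mathcal F$, the class $N_d[\operatorname{ch}(\mathcal F)\operatorname{Td}]_{d+1}$ is an integral polynomial in the Chern classes of $\mathcal F$ and $\Omega$, and*
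$$N_d\,B(\mathcal F)=\big\langle N_d\,[\operatorname{ch}(\mathcal F)\operatorname{Td}]_{d+1}\big\rangle\quad\text{in }\operatorname{Pic}(S).$$

For $d\le-2$ the bundle $B(\mathcal F)$ is trivial, so all dimensions are covered. For instance, every smooth projective family of dimension $(m+1)|m$ satisfies the Mumford-type relation
$$384\,B(\mathcal O)=32\,\langle c_1(\Omega)^2+c_2(\Omega)\rangle.$$

## 5 The Riemann–Roch Formula in All Degrees

Now let $S$ be a superscheme with an ample line bundle, and assume only that $f_{\rm red}$ is projective. For any superscheme $T$, put $A^k(T)=\operatorname{gr}^kK(T)_{\mathbb Q}$.

### 5.1 The Ring $A^\bullet(S)$

Let $V$ be a vector bundle on $T$. By Lemma A.3, the class $H-1$ is nilpotent in $K^p(\mathbb P(V\oplus\mathcal O^a))$. So (2.3) shows that $h_k(V)=0$ in $K^p(T)$ for $k\gg0$. Each $h_k(V)$ with $k\ge1$ has rank zero, and is therefore nilpotent by the same lemma. Consequently:

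$(\ast)$ For any finite set of bundles, the map $R\to K^p(T)$ kills $R_{\ge N}$ for $N\gg0$.

Apply this to $S$, where $K(S)=K^p(S)$. By Section 2.3, $K(S)_{\mathbb Q}$ is the direct sum of the eigenspaces $K^{(k)}$ on which $\psi^2=2^k$, for $k\ge0$. Moreover $\operatorname{Fil}^kK(S)_{\mathbb Q}=\bigoplus_{j\ge k}K^{(j)}$. Hence $\operatorname{ch}:K(S)_{\mathbb Q}\to\bigoplus_k A^k(S)$ is a ring isomorphism.

We next identify $A^1(S)$. For $e=\operatorname{rk}V\ge1$, formulas (2.1)–(2.3) give
$$\sum_k(-1)^kh_k(V)=Rp_*\big(H^{-e}(H-1)^{e-1}\big)=(\det V)^{-1}.$$
Thus $V-e\equiv1-(\det V)^{-1}$ modulo $\operatorname{Fil}^2$. It follows that the homomorphism $c_1:\operatorname{Pic}(S)_{\mathbb Q}\to A^1(S)$ is surjective. By Lemma A.2, $\det$ kills $K^{(k)}$ for $k\ne1$. It therefore defines a left inverse of $c_1$, and $c_1$ is an isomorphism.

### 5.2 The Direct Image

Put $\theta=2^{-d}\sum_k(-\tfrac12)^kh_k(\Omega)$, which is a finite sum in $K^p(X)_{\mathbb Q}$. We claim that
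$$\psi^2(Rf_*x)=Rf_*(\theta\,\psi^2x)\qquad\text{for }x\in K(X).\tag{5.1}$$

For $d\ge1$ this is Proposition 4.1 with $N\gg0$, because $1-J$ is nilpotent by Lemma A.3.

For $d\le0$, put $a=1-d$ and $\zeta=1-\mathcal O(-1)\in K(\mathbb P^a)$. Apply the case just proved to the class $x\zeta^a$ on $X\times\mathbb P^a$. Here $\zeta^a$ is the class of a point, and $\zeta^{a+1}=0$. Hence $\psi^2\zeta^a=2^a\zeta^a$ and $\theta_{\mathbb P^a}\zeta^a=2^{-a}\zeta^a$. These factors cancel, which proves (5.1) for $X$.

Fix a finite set of bundles on $X$ which includes $\Omega$. By $(\ast)$, $Rf_*$ factors through $(R/R_{\ge N})_{\mathbb Q}$ for some $N$. Let $\mathsf T$ be the unit of this ring with $\operatorname{ch}\mathsf T=\operatorname{Td}$, and put
$$f_!(y)=Rf_*(y/\mathsf T).$$
By (2.4), $\theta=2^{-d}\psi^2(\mathsf T)/\mathsf T$. So (5.1) becomes
$$\psi^2f_!(y)=2^{-d}f_!(\psi^2y).$$
Thus $f_!$ sends an element $y$ with $\psi^2y=2^ky$ into $K^{(k-d)}$, which is zero if $k<d$.

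Since $Rf_*x=f_!(x\mathsf T)$, it follows that $Rf_*$ lowers the rational filtration by at most $d$. Since $\mathsf T\equiv1$ modulo $R_{\ge1}$, the maps $Rf_*$ and $f_!$ induce the same map on graded pieces. Decomposing $x\mathsf T$ into eigenvectors now proves the following.

**Theorem 5.1.** *Suppose $f:X\to S$ is a morphism of superschemes such that:*

1. *$f$ is smooth and proper of relative dimension $n|m$, and $f_{\rm red}$ is projective.*
2. *$S$ has an ample line bundle.*

*Then $K(S)_{\mathbb Q}\cong\bigoplus_k A^k(S)$ and $A^1(S)\cong\operatorname{Pic}(S)_{\mathbb Q}$. The map $Rf_*$ induces homomorphisms $f_*:A^k(X)\to A^{k-(n-m)}(S)$, and for all $x\in K(X)$,*
$$\operatorname{ch}(Rf_*x)=f_*\big(\operatorname{ch}(x)\operatorname{Td}\big).$$

### 5.3 Super Riemann Surfaces

For a family of super Riemann surfaces there is an exact sequence $0\to\omega^2\to\Omega\to\omega\to0$. Put $y=c_1(\Pi\omega)$. Then
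$$\operatorname{Td}=\frac{2y}{e^{2y}-1}\cdot\frac{e^y-1}{y}=\frac2{e^y+1}.$$
The Euler polynomials are defined by $2e^{jy}/(e^y+1)=\sum_k E_k(j)y^k/k!$. With $\kappa_k=f_*(y^k)\in A^k(S)$, Theorem 5.1 gives the following.

**Corollary 5.2.** *Let $f:X\to S$ be a family of super Riemann surfaces over a superscheme with an ample line bundle. For all $j\in\mathbb Z$ and $k\ge0$,*
$$\operatorname{ch}_k(Rf_*\omega^j)=(-1)^j\,\frac{E_k(j)}{k!}\,\kappa_k\quad\text{in }A^k(S).$$

Since $E_1(j)=j-\tfrac12$, the case $k=1$ is the super Mumford isomorphism modulo torsion. The cases $k\ge2$ are its higher analogues.

## Appendix A: A Few Technical Results

**Lemma A.1.** *Let $\mathbb V\to S$ be the total space of a vector bundle. Let $\Sigma\subset\mathbb V$ be a closed subset of codimension at least two in every fibre. Then $\operatorname{Pic}(S)\to\operatorname{Pic}(\mathbb V\setminus\Sigma)$ is injective.*

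*Proof.* Locally $S=\operatorname{Spec}C$ and $\mathbb V=\operatorname{Spec}C[x|\eta]$. As a module over the ordinary ring $C_0[x]$, the ring $C[x|\eta]$ is a finite sum of modules $M[x]$ with $M$ finite over $C_0$.

Under a flat extension, depth increases by the depth of the fibre. These modules therefore have depth at least two along $\Sigma$, so functions extend uniquely across $\Sigma$. A trivialization of a pulled-back line bundle off $\Sigma$ extends to $\mathbb V$, and so does its inverse. Now restrict to the zero section. ∎

**Lemma A.2.** *For $x\in K(S)$ we have $\det(\psi^2x)=2\det x$.*

*Proof.* Let $V$ have rank $r|s$. The line bundle $\det(\psi^2V)$ is associated with the character $\operatorname{Ber}(\operatorname{Sym}^2)/\operatorname{Ber}(\bigwedge^2)$ of $GL(r|s)$. Let $\sigma$ be the symmetry of $V\otimes V$. The differential of this character at $\alpha$ is
$$\operatorname{str}\big((\alpha\otimes1+1\otimes\alpha)\sigma\big)=2\operatorname{str}\alpha.$$
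This is also the differential of $\operatorname{Ber}^2$. The supergroup is connected and the characteristic is zero, so the two characters agree. ∎

**Lemma A.3.** *If $V$ is a vector bundle on a superscheme $T$, then $V-\operatorname{rk}V$ is nilpotent in $K^p(T)$.*

*Proof.* For an open set $U\subset T$ with complement $Z$, we first show that
$$K_0(\operatorname{Perf}_ZT)\to K_0(\operatorname{Perf}T)\to K_0(\operatorname{Perf}U)$$
is exact.

On the ordinary scheme $T_0=(T,\mathcal O_{T,0})$, the quasi-coherent derived category is generated by perfect complexes. So is its subcategory with supports in $Z$ [Ro, Theorem 6.8]. Restriction of scalars from $T$ to $T_0$ is conservative and preserves direct sums. Hence the pullbacks of these generators, together with their parity shifts, are compact generators of the corresponding categories on $T$.

By Neeman's localization theorem [Ne, Theorem 2.1], $\operatorname{Perf}T/\operatorname{Perf}_ZT$ is a dense triangulated subcategory of $\operatorname{Perf}U$. The inclusion of such a subcategory is injective on $K_0$ [Th, Corollary 2.3]. This gives exactness.

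Now cover $T$ by open sets $U_1,\dots,U_N$ which trivialize $V$. For each $i$, the class $[V]-[\mathcal O^{r|s}]$ is represented by a perfect complex which is acyclic on $U_i$. The tensor product of these $N$ complexes is acyclic everywhere. ∎
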